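# Non-Gaussian momentum spectrum of Schwinger pair production in four-dimensional fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the joint electron-positron momentum spectrum for a general slowly varying 4D field, with no symmetry assumed and with $\mathbf E\cdot\mathbf B\neq0$ allowed. The pairs fill a thin layer around a curved four-dimensional surface in momentum space. We obtain its shape, thickness and weight by reducing the worldline instanton to two real lightlike trajectories. For e-dipole fields the curvature makes the known Gaussian spectrum fail at low frequency, and we give a weak-field spectrum that holds uniformly down to zero frequency. For oscillating e-dipole pulses of finite energy, which the existing low-frequency formulas do not cover, we find the energy spectrum in closed form.

---

An observation of Schwinger pair production [1] would need tightly focused fields, such as the optimally focused e-dipole pulses [2]. These depend on all four coordinates, so no momentum component is conserved and the spectrum is a function of six variables. We set $c=\hbar=m=1$ and absorb the charge into the field. The parameters are then the peak field strength, $E\ll1$, and $\gamma=\omega/E$, where $\omega$ is a typical frequency. Lasers have $\gamma\ll1$.

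The total probability is well understood. For $\gamma\ll1$ it is the integral of the constant-field rate [3],

$$
\mathbb P=\int d^4x\,\Gamma(x),\qquad \Gamma=\frac{\mathcal E\mathcal B}{4\pi^2}\coth\Big(\frac{\pi\mathcal B}{\mathcal E}\Big)e^{-\pi/\mathcal E},\tag{1}
$$

where $\mathcal E$ and $\mathcal B$ are the fields in a frame where they are parallel. For $\gamma\sim1$ it follows from closed worldline instantons [4].

Degli Esposti and Torgrimsson [5] used open instantons, split into a formation and an acceleration region, to find the spectrum for symmetric e-dipole fields. With $\mathbf p=\mathbf P+\Delta\mathbf p/2$ and $\mathbf p'=-\mathbf P+\Delta\mathbf p/2$, their result is

$$
\mathbb P(p,p')=\mathbb P_{\max}\exp\Big\{-\frac{\Delta p_\perp^2}{d_{\Delta,\perp}^2}-\frac{\Delta p_z^2}{d_{\Delta,z}^2}-\frac{(P_z-\mathscr P)^2}{d_{P,z}^2}-\frac{P_\perp^2}{d_{P,\perp}^2}\Big\}.\tag{2}
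$$

This is the limit $E\to0$ at fixed $\gamma$. The method has since been extended to 2D fields with several peaks, where one goes beyond the quadratic approximation by computing instantons on a momentum grid [6]. Momentum correlations can now also be computed numerically from the Dirac equation [7]. For slow fields there are models that create particles at a local rate and then follow them classically [8]. A mathematical relative is the Landau-Zener analysis of the Dirac equation with a small mass [9].

Here we derive the six-dimensional spectrum analytically for a general slow field, including the prefactor. We use it to repair (2) at small $\gamma$ and to treat pulses of finite energy. As in [5], we neglect radiation, evaluate the worldline integral by the saddle-point method, and keep the instanton connected to the constant-field one. Error estimates refer to this amplitude, and $\tilde O$ means $O$ up to powers of logarithms.

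Write $F_{\mu\nu}=Ef_{\mu\nu}(X)$, with $X=\omega x$ and $f$ analytic. With $s$ equal to $E$ times proper time, the instanton obeys

$$
\dot X=k,\qquad \dot k=f(X)k,\qquad k^2=\gamma^2,\tag{3}
$$

with $k(\infty)=\gamma p$ and $k(-\infty)=-\gamma p'$. Thus $\gamma\to0$ is a massless limit.

The matrix $f(X)$ has eigenvalues $\pm\varepsilon$ and $\pm i\beta$, where $\mathcal E=E\varepsilon>0$ and $\mathcal B=E\beta$. Let $\ell_\pm$ be the future-directed null eigenvectors, with $f\ell_\pm=\pm\varepsilon\ell_\pm$ and $\ell_+\cdot\ell_-=2$. We call the plane orthogonal to them transverse. On it $f=\beta j$, where $j$ is a rotation by $\pi/2$. Two real solutions of (3) with $\gamma=0$ emerge from each point $X$,

$$
Y_\pm(s)\simeq X+\ell_\pm e^{\pm\varepsilon s}/\varepsilon\quad(s\to\mp\infty),\qquad \mathbf K_\pm(X)=\pm\dot{\mathbf Y}_\pm(\pm\infty).\tag{4}
$$

The map $K=(\mathbf K_+,\mathbf K_-)$ sweeps out a surface $\Sigma\subset\mathbb R^6$.

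We consider points $X$ for which both trajectories leave the field without $k$ vanishing again, $\partial K$ has rank four, and $\Sigma$ does not cross itself. When integrating over $X$ we assume this holds almost everywhere. The field is neglected after some late time. For an e-dipole, the change in $k$ beyond radius $r$ is $O(1/r)$.

Next we linearize (3) around $Y_\pm$. For transverse $\kappa$, take the solution with $\delta Y_\pm\simeq\int_0^sds'\,e^{fs'}\kappa$ as $s\to\mp\infty$, and define $B_\pm\kappa=\pm\delta\dot{\mathbf Y}_\pm(\pm\infty)$. The mass enters through the $3\times2$ matrices

$$
J_\pm=\partial\mathbf K_\pm\int_0^{\pm s_*}\!ds\,e^{fs}+B_\pm e^{\pm fs_*},\qquad s_*=\frac1\varepsilon\Big(\ln\frac2\gamma-\frac{i\pi}2\Big),\tag{5}
$$

which act on the transverse plane. We write momenta near $\Sigma/\gamma$ as

$$
(\mathbf p,\mathbf p')=K(X)/\gamma+n,\tag{6}
$$

where $n$ lies in any smoothly chosen plane complementary to the tangent space of $\Sigma$. Let $N=(N_+,N_-)$ project onto that plane along the tangent space, and let $A=N_+J_++N_-J_-$. Our main result, derived in Appendices A–D, is

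$$
\boxed{\;d\mathbb P=\Gamma(x)\,d^4x\;\frac{e^{-n\cdot V^{-1}n/2}}{2\pi\sqrt{\det V}}\,d^2n,\qquad V=\frac{\mathcal B\,AA^\dagger}{2\sinh(\pi\mathcal B/\mathcal E)}\;}\tag{7}
$$

The $2\times2$ matrix $V$ is real and positive, although $A$ is complex. For $n$ within a fixed number of standard deviations, the relative error is $O(E)+\tilde O(\gamma/E)$.

Equation (7) involves no expansion around a field maximum and no complex shooting. The surface $\Sigma$ is what the trajectory models [8] would suggest. The thickness, however, depends on the imaginary part of $s_*$, which is the tunneling time. Integrating over $n$ gives (1), including the $\coth$. This is a check, since (1) is not used in the derivation.

We now turn to e-dipole fields. In scaled coordinates they are

$$
\mathbf E=-E\,\nabla\times\nabla\times(\mathcal Z\mathbf e_z),\quad \mathbf B=-E\,\nabla\times(\partial_t\mathcal Z\mathbf e_z),\quad \mathcal Z=\frac{3}{4r}[G(t+r)-G(t-r)],
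$$

and $\beta=0$. Following [5], we take $G$ odd, with $G'''(0)=1$ and $G^{(5)}(0)=-2$, and the dominant maximum at the origin. Let $H(\phi)$ be the integral of $E_z/E$ along the axial ray $t=z$ from $0$ to $\phi$. We assume $H>0$ for $\phi>0$. Its limit is $H_\infty=\frac32G''(\infty)$.

Suppose first that $H_\infty>0$, as for the examples in [5]. For small $X=(T,X_\perp,Z)$, Appendix E gives

$$
\begin{gathered}
\varepsilon\simeq1-T^2-\tfrac15Z^2-\tfrac25X_\perp^2,\qquad K^\perp_\pm\simeq\lambda(T,\pm Z)X_\perp,\\
\pm K_\pm^z\simeq H_\infty+\xi_\pm,\qquad \xi_\pm=\tfrac12(\pm Z-3T).
\end{gathered}\tag{8}
$$

The rank condition is $\lambda\neq0$. Near the origin $\Sigma$ is then a graph,

$$
\gamma P_\perp=Q(\gamma\Delta\mathbf p,\gamma P_z-H_\infty)=c\,\gamma^2\Delta p_z\Delta p_\perp+\text{cubic terms},\tag{9}
$$

where $c=\frac12\partial_Z\ln\lambda$ at $X=0$. Appendix F expresses $c$ as an integral and shows that $\lambda>0$ and $c>0$ for the Gaussian pulse of [5].

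Equation (2) replaces $\Sigma$ by its tangent space. But $\Delta p\sim\sqrt E/\gamma$, so the surface bends away by $P_\perp\sim E/\gamma$, while the thickness is only $d_{P,\perp}\sim\sqrt E\ln(1/\gamma)$. For $c\ne0$ and small $\gamma$, (2) therefore requires $\gamma\ln(1/\gamma)\gg\sqrt E$. The spectrum without this restriction is

$$
\boxed{\;\mathbb P(p,p')=\mathbb P_{\max}\exp\Big\{-\frac{\Delta p_\perp^2}{d_{\Delta,\perp}^2}-\frac{\Delta p_z^2}{d_{\Delta,z}^2}-\frac{(P_z-\mathscr P)^2}{d_{P,z}^2}-\frac{(P_\perp-Q/\gamma)^2}{d_{P,\perp}^2}\Big\}\;}\tag{10}
$$

with $Q=Q(\gamma\Delta\mathbf p,\gamma[P_z-\mathscr P])$ and the same constants as in (2). Where the exponent is bounded, the relative error vanishes as $E\to0$, uniformly for $0<\gamma\lesssim1$ (Appendix E).

The correction survives integration over the other momenta. Inserting (9) and doing the Gaussian integrals gives, to leading order in $E$,

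$$
\langle e^{iq\cdot P_\perp}\rangle=\frac{e^{-q^2d_{P,\perp}^2/4}}{\sqrt{1+b^2q^2}},\qquad b=\frac{|c|\gamma}2d_{\Delta,\perp}d_{\Delta,z}\simeq\frac{5|c\lambda|}{\sqrt2\,\pi}\frac E\gamma .\tag{11}
$$

Hence $\langle P_\perp^2\rangle=d_{P,\perp}^2+2b^2$. For $b\gg d_{P,\perp}$ the Gaussian gives way to

$$
\frac1{\mathbb P}\frac{d\mathbb P}{d^2P_\perp}=\frac{e^{-|P_\perp|/b}}{2\pi b\,|P_\perp|}.\tag{12}
$$

The width grows as $1/\gamma$ instead of $\ln(1/\gamma)$, and only a fraction $O(d_{P,\perp}/b)$ of the pairs lies inside the peak predicted by (2).

Now consider pulses of finite energy. The far field at $t=0$ is proportional to $G''(r)/r$, so finite energy forces $H_\infty=0$. This is an instance of the Lawson-Woodward theorem [10]. The low-frequency expansion in [5], which starts from $p_0\simeq H_\infty/\gamma$, then does not apply. We can still use (7) for $X\neq0$.

Adding a linear function to $G$ does not change the field. We consider pulses for which $\psi=-\frac32G$ can be chosen to decay exponentially, together with its derivatives, and has a simple first positive zero $u_1$. Define

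$$
\varrho=|\psi'(u_1)|/\psi'(0).
$$

For a sine carrier, $\varrho$ is the factor by which the envelope drops in half a cycle. Appendix G shows that for small $X$

$$
\mathbf K_\pm\simeq\pm\mathbf e_z\max(\xi_\pm,-\varrho\,\xi_\pm).\tag{13}
$$

A particle with $\xi_\pm<0$ is stopped far from the focus, slips back by half a cycle, and is accelerated again.

By (7) and (8), $\xi_\pm$ are jointly Gaussian, with mean zero, variance $7E/4\pi$ and correlation coefficient $2/7$. Together with (13) this fixes the joint energy spectrum. For one particle we find

$$
\boxed{\;\frac1{\mathbb P}\frac{d\mathbb P}{dp_0}=\frac{1}{\sqrt{2\pi}\,\bar p}\Big[e^{-p_0^2/2\bar p^2}+\frac1\varrho e^{-p_0^2/2\varrho^2\bar p^2}\Big],\qquad \bar p=\frac1\gamma\sqrt{\frac{7E}{4\pi}}\;}\tag{14}
$$

There is no peak at $p_0\sim1/\gamma$. The mean energy is $(1+\varrho)\bar p/\sqrt{2\pi}$, and the pulse shape enters only through $\varrho$.

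We derive (14) as the limiting distribution when $\gamma\to0$ first and then $E\to0$. The phase slip caused by the mass, $\gamma^2r/k^2$ at $r\sim1/k$, suggests that $\gamma\ll E^{3/4}$ is enough, but we have not derived the crossover.

Radiation limits the range of application. As a rough estimate, a particle whose transverse momentum changes by $\sqrt E/\gamma$ emits $\alpha\sqrt E/\gamma$ photons. This leaves a window $\alpha\ll\gamma/\sqrt E\ll1$ in which the non-Gaussian effects appear and emission is rare. At optical frequencies emission has to be added to the acceleration stage.

In summary, the spectrum in a slow 4D field is determined by two real lightlike trajectories and their linear perturbations. For e-dipoles this gives the uniform spectrum (10) and the finite-energy spectrum (14). We have checked (7) analytically against (1) and against all four small-$\gamma$ widths of [5]. A comparison with numerical solutions of the Dirac equation remains to be done.

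## Appendix A: The prefactor for a general field

We start, as in [5], from

$$
M=\int d^3x_+d^3x_-\,e^{ipx_++ip'x_-}\,\bar u\gamma^0(i\gamma^\mu D_\mu+1)\int_0^\infty\frac{d\tau}2\,U(x_+,x_-;\tau)\,\gamma^0v,
$$

at late times $t_\pm$, with $u^\dagger u=v^\dagger v=1$ and $d\mathbb P=\sum|M|^2d^3p\,d^3p'/(2\pi)^6$. Here $U$ is the worldline path integral. At the saddle point it is a scalar kernel times $\Lambda=\mathcal P\exp(-\frac i4\int d\tau\,\sigma^{\mu\nu}F_{\mu\nu})$.

We treat the scalar part by Van Vleck's argument [11]. After the $\tau$ and $\mathbf x_-$ integrals it is a WKB solution of the Klein-Gordon equation, equal to $e^{ip'x}/p_0'$ at the positron end. Current conservation along the trajectories gives the squared amplitude $|\det\partial\mathbf x_-/\partial\mathbf x_+|/(p_0p_0')$ at the electron end. The $\mathbf x_+$ integral multiplies this by $(2\pi)^3|\det\partial\mathbf x_+/\partial\mathbf p|$.

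The matrix $\Lambda$ represents the complex Lorentz transformation that takes $-p'$ to $p$. The free Dirac equations for $u$ and $v$ therefore give

$$
\tfrac12\bar u\gamma^0(\gamma^\mu p_\mu+1)\Lambda\gamma^0v=p_0\,\bar u\Lambda\gamma^0v=-p_0p_0'\,\bar u\Lambda v .
$$

With the $2\times2$ spin matrix $\mathsf S=\sqrt{p_0p_0'}\,\bar u\Lambda v$, we obtain

$$
d\mathbb P=\frac{d^3p\,d^3p'}{(2\pi)^3}\Big|\det\frac{\partial\mathbf x_-}{\partial\mathbf p}\Big|_{\mathbf p'}\operatorname{tr}(\mathsf S\mathsf S^\dagger)\,e^{-\mathcal A},\tag{A1}
$$

where $e^{-\mathcal A}$ is the squared modulus of the saddle-point exponential.

## Appendix B: Instantons for $\gamma\ll1$

We label instantons by a complex point $X_0$ and a complex transverse vector $\kappa$, with $\operatorname{Im}X_0=\tilde O(\gamma)$ and $|\kappa|\ll\gamma$. Transverse products are Euclidean, and $\mu^2=\gamma^2+\kappa\cdot\kappa$. In the constant field $f_0=f(X_0)$, a solution of (3) is

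$$
\begin{gathered}
k=\sigma_+\ell_+-\sigma_-\ell_-+e^{f_0s}\kappa,\qquad \sigma_\pm=\tfrac{i\mu}2e^{\pm\varepsilon s},\\
X=X_0+\frac{\sigma_+\ell_++\sigma_-\ell_-}\varepsilon+\int_0^sds'e^{f_0s'}\kappa .
\end{gathered}\tag{B1}
$$

We use its values at $s=0$ as initial data in the full field. The formation region runs from $s=it_0$ to $s=-it_0$, where $t_0=(\pi+\arg\mu^2)/2\varepsilon$. There (B1) holds up to $O(\gamma^2)$. At the two ends, $\sigma_-$ and $\sigma_+$ respectively equal $|\mu|/2$.

On the electron side write $k=\sigma\ell_++k_\perp+\rho\ell_-$, where the mass shell fixes $\rho=(\gamma^2+k_\perp^2)/4\sigma$. We choose the contour so that $\sigma$ is real and increasing. Since $\dot\sigma=\varepsilon\sigma+O(|X-X_0||k|)$, the variable $y=(X-X_0,k_\perp)$ obeys

$$
\varepsilon\sigma\frac{dy}{d\sigma}=(\sigma\ell_++k_\perp+\rho\ell_-,\;f_0k_\perp)+\sigma^2R\Big(\frac y\sigma,\frac{\gamma^2}{\sigma^2},\sigma\Big).\tag{B2}
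$$

Here $R$ is analytic when its first two arguments are bounded and $\sigma$ is below a small fixed value.

We approximate $y$ by $y_0+y_1+y_2$, where:

- $y_0$ is the massless trajectory $Y_+$.
- $y_1$ solves the equation linearized around $y_0$, and approaches the explicit $\kappa$ terms of (B1) as $\sigma=\sigma_+\to0$. In our range it is $\tilde O(\gamma)$ and differs from those terms by $\tilde O(\gamma\sigma)$.
- $y_2=(-\mu^2\ell_-/4\varepsilon\sigma,\,0)$ is the $\sigma_-$ term of (B1).

This sum matches the data at $\sigma=|\mu|/2$ up to $O(\gamma^2)$. In (B2) it leaves two residuals. The one from $R$ is $O(|y_1+y_2|^2+\sigma|y_2|+\gamma^2)$, and the one from $\rho$ is $(k_{\perp1}^2-\kappa^2)/4\sigma$. Both are $\tilde O(\gamma^2)$.

The Jacobian of the right side of (B2) is a constant matrix plus $O(\sigma+\gamma/\sigma)$. The constant matrix generates free motion or rotation, and the rest is integrable in $\ln\sigma$. Over an interval of length $\ln(1/\gamma)$, Gronwall's inequality thus amplifies errors by at most powers of $\ln(1/\gamma)$. Once $\sigma=O(1)$, regular perturbation theory applies.

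Now $\sigma_\pm=e^{\varepsilon(\pm s-s_*)}$, with $\mu$ in place of $\gamma$ in $s_*$. In the parametrization (4), $y_1$ therefore has displacement $\int_0^{s_*}ds\,e^{f_0s}\kappa$ and transverse momentum $e^{f_0s_*}\kappa$. The positron side is the same with $s_*\to-s_*$. With $J=(J_+,J_-)$, this gives

$$
\gamma(\mathbf p,\mathbf p')=K(X_0)+J\kappa+\tilde O(\gamma^2).\tag{B3}
$$

The remainder is analytic in $(X_0,\kappa)$, so its first derivatives are $\tilde O(\gamma)$. Appendix D shows that $A^{-1}=\tilde O(1)$ and that $A^{-1}\partial A/\partial s_*$ is bounded. Solving (B3) for the real momenta (6), we find

$$
X_0=X+\tilde O(\gamma),\qquad \kappa=\gamma\,[1+O(|\kappa|^2/\gamma^2)]A^{-1}n+\tilde O(\gamma^2).\tag{B4}
$$

In particular, the imaginary parts of $X(s)$ and $k(s)$ are $\tilde O(\gamma)$ on the whole contour.

## Appendix C: The exponent

Let $f=da$ and $\Pi=k+a$, with $a$ vanishing at the endpoints. On shell,

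$$
E\gamma^2\mathcal A=-2\operatorname{Im}\Big(\int\Pi\cdot dX-[\Pi\cdot X]\Big).
$$

Denote real and imaginary parts by $R$ and $I$. Since $\Pi$ is real at the ends, the imaginary part of the bracket is $\int(\Pi_I\cdot dX_R-X_I\cdot d\Pi_R)$.

Expanding $a$ around $X_R$ turns the potential terms into $X_I\cdot f\,dX_R$. By (3), this cancels $-X_I\cdot dk_R$. Both steps have errors of third order in $X_I$, which leaves $\int k_I\cdot dX_R+\tilde O(\gamma^3)$.

We have $dX_R=k_Rds_R-k_Ids_I$. The mass shell gives $k_R\cdot k_I=0$ and $2k_I^2=k\cdot\bar k-\gamma^2$. Hence

$$
E\gamma^2\mathcal A=\int(k\cdot\bar k-\gamma^2)\,ds_I+\tilde O(\gamma^3).
$$

In the acceleration regions $s_I$ changes by $\tilde O(\gamma)$, so they contribute $\tilde O(\gamma^3)$. In the formation region, $s=it$ and (B1) gives $-k\cdot\bar k=|\mu^2|\cos2\varepsilon t+|e^{i\beta jt}\kappa|^2$. Integrating from $t_0$ to $-t_0$,

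$$
E\gamma^2\mathcal A=\frac{\gamma^2(\pi+\arg\mu^2)-\operatorname{Im}\mu^2}\varepsilon+\frac{\sinh2\beta t_0}\beta|\kappa|^2+\tilde O(\gamma^3).\tag{C1}
$$

The terms linear in $\operatorname{Im}\mu^2$ cancel. For $|\kappa|^2=O(E\gamma^2)$, (B4) then gives

$$
\mathcal A=\frac\pi{\mathcal E}+\frac{\sinh(\pi\mathcal B/\mathcal E)}{\mathcal B}\,n\cdot(AA^\dagger)^{-1}n+O(E)+\tilde O(\gamma/E).\tag{C2}
$$

## Appendix D: Spin, determinant and widths

For the spin factor we use a real frame in which the scaled fields $\mathbf e$ and $\mathbf b$ are parallel at $X$. The matrix $\mathsf S$ is a product of three factors, one for each part of the contour.

On the electron side it evolves by the Bargmann-Michel-Telegdi equation [12], with precession vector $\mathbf b-\mathbf k\times\mathbf e/(k_0+\gamma)$ up to a sign. The imaginary part of this vector is $O(|\kappa|/\sigma)+\tilde O(\gamma)$. This factor is therefore unitary up to $O(|\kappa|/\gamma)+\tilde O(\gamma)$, and so is the positron factor.

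For $\kappa=0$ the middle factor connects two particles at rest. It equals $\exp[(\varepsilon\pm i\beta)\sigma_3\Delta s/2]$, with $\sigma_3$ the Pauli matrix and $\Delta s=-i\pi/\varepsilon$. Corrections linear in $\kappa/\gamma$ arise where the field is effectively constant. They cancel in the trace, because a rotation by $\pi$ around the field reverses $\kappa$. Thus

$$
\operatorname{tr}\mathsf S\mathsf S^\dagger=2\cosh(\pi\beta/\varepsilon)\,[1+O(|\kappa|^2/\gamma^2)+\tilde O(\gamma)].
$$

For the determinant, $d^3p'd^3x_-$ is the Liouville form on the space of trajectories. It can be evaluated at $s=0$, using the conserved symplectic form $d\Pi\wedge dX$. With (B1) it equals $\varepsilon\,d^4X_0d^2\kappa/(E\gamma^2)^3$, up to relative $O(\gamma)$. The Jacobian of (B3) is $\det(\partial K,J)$. This is $\det A$ times the tangential factor that also appears in the change of variables (6). So (A1) becomes

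$$
d\mathbb P=\frac{2\mathcal E\cosh(\pi\mathcal B/\mathcal E)}{(2\pi)^3|\det A|}\,e^{-\mathcal A}\,d^4x\,d^2n .\tag{D1}
$$

Together with (C2) this is (7), provided that $AA^\dagger$ is real and positive. We now show that it is.

Label linear perturbations of $Y_\pm$ by $(\delta X,\kappa)$, so that $\delta\mathbf K_\pm=\partial\mathbf K_\pm\delta X+B_\pm\kappa$. Their symplectic product is conserved and can be evaluated at $s\to\mp\infty$. This gives the constant-field Poisson brackets $\{\delta X_{\perp a},\kappa_b\}=\delta_{ab}$ and $\{\kappa_a,\kappa_b\}=\beta j_{ab}$. The longitudinal part of $\delta X$ commutes with $\kappa$.

Since $N\partial K=0$, we can write

$$
g_\pm:=N_\pm\delta\mathbf K_\pm=\pm\hat D\,\delta X+b_\pm\kappa .
$$

Let $D$ be the transverse block of $\hat D$. Final momentum components commute, so $\{g_{\pm1},g_{\pm2}\}=0$. This reads

$$
\chi j\pm(Db_\pm^T-b_\pm D^T)+\beta\,b_\pm jb_\pm^T=0,\tag{D2}
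$$

where $\chi=\{(\hat D\delta X)_1,(\hat D\delta X)_2\}$ is the same for both signs.

For $\beta=0$ we have $A=b_++b_-+2s_*D$. Subtracting the two equations (D2) shows that $D(b_++b_-)^T$ is symmetric. Hence

$$
AA^\dagger=A_RA_R^T+(\pi/\varepsilon)^2DD^T .\tag{D3}
$$

For $\beta\neq0$ we have $A=c_+e^{\beta js_*}+c_-e^{-\beta js_*}$, with $c_\pm=b_\pm\mp Dj/\beta$. Equation (D2) gives $\beta c_\pm jc_\pm^T=DjD^T/\beta-\chi j$ for both signs. The imaginary part of $AA^\dagger$ is proportional to $c_+jc_+^T-c_-jc_-^T$, so it vanishes. The real part satisfies

$$
AA^\dagger\ge[\cosh(\pi\beta/\varepsilon)-1]\,(c_+c_+^T+c_-c_-^T).\tag{D4}
$$

Suppose the right side of (D3) or (D4) had a null vector $\nu$. Then $\nu\cdot g_+=-\nu\cdot g_-$, and this nonzero function would commute with $\kappa$ and with both $\delta\mathbf K_\pm$. It would generate a pure shift $\delta X\ne0$ with $\partial K\,\delta X=0$, contrary to the rank condition. So $AA^\dagger>0$. The same two formulas give the bounds used in (B4).

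## Appendix E: e-dipole fields

On the axis $E_z/E=(\partial_t^2-\partial_z^2)\mathcal Z$, which is a total derivative along a light ray. The electron momentum is therefore

$$
k=W(t,z)-W(T,Z),\qquad W=(\partial_t-\partial_z)\mathcal Z .\tag{E1}
$$

Near the origin $W=\frac32T-\frac12Z+O(X^3)$, and along the ray $W\to H_\infty$. This gives $K_+^z$ in (8), and $K_-$ follows by reflection in $z$. The expansion of $\varepsilon$ follows from $\mathcal Z=\frac32[G'+r^2G'''/6+r^4G^{(5)}/120+\dots]$.

On the ray, with primes denoting $d/dz$, the transverse equation of [5] becomes

$$
(kx')'+\tfrac12k''x=0 .\tag{E2}
$$

The regular solution with $x=1$ at the starting point defines $\lambda=(kx')(\infty)$.

At $X=0$ we have $k=H(\phi)$ and $s\simeq\ln\phi$ for small $\phi$. Reduction of order gives the solution that defines $B_+$. With $n=P_\perp$, the matrix $A$ is then the scalar

$$
A=\lambda\Big[\ln\frac2\gamma-\frac{i\pi}2+\lim_{\phi_0\to0}\Big(\ln\phi_0+\int_{\phi_0}^\infty\frac{d\phi}{Hx^2}\Big)\Big].
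$$

Expanding (7) to second order gives

$$
d_{P,z}^{-2}=\frac{4\pi\gamma^2}{9E},\quad d_{\Delta,z}^{-2}=\frac{\pi\gamma^2}{5E},\quad d_{\Delta,\perp}^{-2}=\frac{\pi\gamma^2}{10\lambda^2E},\quad d_{P,\perp}^{-2}=\frac\pi{E|A|^2}.
$$

All four agree with the small-$\gamma$ widths of [5].

To derive (10) we introduce

$$
\eta=\Big(\gamma\Delta\mathbf p,\;\gamma[P_z-\mathscr P],\;\frac{P_\perp-Q/\gamma}{|s_*|}\Big),
$$

with $s_*$ evaluated at the origin. The function $E\mathcal A$ depends only on $\eta$ and $\gamma$, and is stationary at $\eta=0$. The matrix $A/|s_*|$ and its inverse are bounded near $X=0$. So (B3) can be solved for $(X_0,\kappa/\gamma)$ in a complex neighborhood of $\eta=0$ that is independent of $\gamma$. Appendix B holds throughout this neighborhood because $\beta=0$.

Appendix C also extends to complex $\eta$. One replaces the complex conjugate instanton by the instanton with the same momenta and $\mu\to-\mu$. The two still differ by $\tilde O(\gamma)$.

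Thus $E\mathcal A$ is analytic and uniformly bounded for small $\gamma$, and Cauchy's estimate bounds its third derivatives. By (C1) its Hessian is uniformly positive. For $\eta=O(\sqrt E)$, the quadratic expansion of $\mathcal A$ in $\eta$ is therefore accurate to $O(\sqrt E)$. Since $Q$ starts at second order, this Hessian is given exactly by the widths in (2).

By Appendix D, the prefactor differs from its peak value by a relative amount $O(\sqrt E)+\tilde O(\gamma)$. The last term is arbitrarily small for $\gamma$ below a suitable $\gamma_0$. For $\gamma_0\le\gamma\lesssim1$ we have $Q/\gamma=O(E)\ll d_{P,\perp}$, and (10) reduces to (2). This establishes the uniformity.

## Appendix F: The curvature coefficient

Picht's substitution from electron optics, $y=\sqrt k\,x$, turns (E2) into

$$
y''+(k'/2k)^2y=0,\qquad \lambda=\sqrt{k(\infty)}\,y'(\infty).
$$

We vary $Z$ at $X=0$, keeping the distance $\phi$ along the ray fixed. From (E1),

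$$
m:=\partial_Z\ln k=\frac{1+H'-2H/\phi}{2H},\qquad m(0)=0,\qquad m_\infty=\frac1{2H_\infty}.
$$

The coefficient of $y$ changes by $H'm'/2H$. Multiply the varied equation by the bounded solution $y\int_\phi^\infty d\phi'/y^2$ and integrate. This gives $\partial_Z\ln y'(\infty)=-\frac12\int m'\Omega\,d\phi$, and hence

$$
c=\frac14\int_0^\infty d\phi\;m'(1-\Omega),\qquad \Omega=H'x^2\int_\phi^\infty\frac{d\phi'}{Hx^2}.\tag{F1}
$$

Now take $G'''(u)=e^{-u^2}$ and $G'(0)=0$, so that

$$
G=\frac{\sqrt\pi}8(1+2u^2)\operatorname{erf}u+\frac u4e^{-u^2}-\frac u2,\qquad H=\frac{3G(u)}{u^2},\qquad u=2\phi .
$$

We can also write $G=\frac12u^3\int_0^1dv\,(1-v)^2G'''(uv)$. The integrand is log-concave in $(\ln u,\ln v)$, and marginals of log-concave functions are log-concave [13]. So $h=\phi H'/H$ decreases from 1 to 0.

In the variable $\ln\phi$, the function $y/\sqrt\phi$ has second derivative $\nu^2y/\sqrt\phi$, where $\nu=\frac12\sqrt{1-h^2}$ increases from $0$ to $\frac12$. Let $v_+$ and $-v_-$ be the logarithmic derivatives of the regular and the decaying solution. They obey $dv_\pm/d\ln\phi=\pm(\nu^2-v_\pm^2)$. It follows that $0<v_+\le\nu\le v_-$, and that both increase to $\frac12$. Thus $\lambda>0$, and

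$$
\Omega=\frac h{v_++v_-}\le\frac{2h}{\sqrt{1-h^2}}
$$

is decreasing.

The sign of $m$ is that of $u^3+6uG'-24G$. This function vanishes with its first two derivatives at $u=0$, and its third derivative is $6[1-(1+2u^2)e^{-u^2}]$. So it changes sign only once, from negative to positive. At $u=2.7$ the closed form gives $G=2.10185$ and $G'=1.89283$. There $m<0$, $h<0.432$ and $\Omega<0.96$.

For $u\ge2.7$ we have $H>0.86$. Using also $G\ge\sqrt\pi u^2/4-u/2$,

$$
2Hm\le1-\frac{2H}u\le1-\frac2{\sqrt\pi u}\le\frac H{H_\infty},
$$

so $m\le m_\infty$. Integrating (F1) by parts finally gives

$$
4c=m_\infty-\int_0^\infty m\,|\Omega'|\,d\phi>(1-0.96)\,m_\infty>0 .
$$

## Appendix G: Pulses of finite energy

Let $X=O(\delta)$ with $\delta\to0$, $X_\perp\neq0$ and $\xi=\xi_+$ of order $\delta$. Here $\tilde O$ refers to logarithms of $\delta$. The massless electron moves in a plane containing the axis. Since $H>0$, its trajectory is a small perturbation of the axial ray up to $r=\ln^2\delta$.

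Beyond that radius only the outgoing wave matters. With $\psi=\psi(u)$, $u=t-r$ and polar angle $\vartheta$, the scaled fields are

$$
e_r=-\cos\vartheta\Big(\frac{\psi'}{r^2}+\frac\psi{r^3}\Big),\quad b_\varphi=-\frac{\sin\vartheta}2\Big(\frac{\psi''}r+\frac{\psi'}{r^2}\Big),\quad e_\vartheta=b_\varphi-\frac{\psi\sin\vartheta}{2r^3}.
$$

Define

$$
w=r^2\dot u\ge0,\quad L=r^2\dot\vartheta,\quad I=w-\psi\cos\vartheta,\quad \mathcal K=k_0-\cos\vartheta\Big(\frac{\psi'}r+\frac\psi{2r^2}\Big).
$$

The final energy is $\mathcal K(\infty)$. The Lorentz-force equation and $k^2=0$ become

$$
\begin{aligned}
dI&=-\frac Ir\,du+\tfrac12\psi\sin\vartheta\,d\vartheta,\\
dL&=-\tfrac12\sin\vartheta\Big[\Big(\psi''+\frac{\psi'}r\Big)du+\frac\psi{r^2}dt\Big],\\
d\mathcal K&=-\cos\vartheta\Big(\frac{\psi''}r+\frac{\psi'}{2r^2}\Big)du-\tfrac12\sin\vartheta\Big(\psi''-\frac{\psi'}r\Big)d\vartheta,\\
d\vartheta&=\frac Lw\,du,\qquad k_0+k_r=\frac{L^2}w .
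\end{aligned}\tag{G1}
$$

Initially $u,I=O(\delta)$ and $\vartheta,L=\tilde O(\delta)$, while (E1) gives $\mathcal K=\xi+\tilde O(\delta^2)$.

As long as $\vartheta$ has varied by $\tilde O(\delta)$, the first equation gives $w=\psi(u)+O(\delta)$. Since $w\ge0$, the increasing variable $u$ cannot pass $u_1+O(\delta)$. The equations for $L$ and $\vartheta$ then form a linear system, singular only at the simple zeros of $w$ near $0$ and $u_1$. There $L$ stays bounded and $\vartheta$ grows logarithmically, with the logarithm cut off by $w\ge L^2/2k_0$. So $L$ and the variation of $\vartheta$ remain $\tilde O(\delta)$ throughout, and the $d\vartheta$ term changes $\mathcal K$ by only $\tilde O(\delta^2)$.

Consider the initial stage, $w<\delta^{1/2}$. While $r$ is below a small multiple of $1/\delta$, we have $k_0\gtrsim1/r$. Then $w=\tilde O(\delta^2)r$ and $\int du/r=\tilde O(\delta^2)$. At larger $r$, $\int du/r=O(\delta^{3/2})$. Thus, for $r\gtrsim1/\delta$,

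$$
k_0=\xi+\psi'(0)/r+\tilde O(\delta^{3/2}).
$$

If $\xi>0$, then $k_0\gtrsim\delta$ and $w=\tilde O(\delta)$. The initial stage never ends, and the final energy is $\xi$.

If $\xi<0$, the stage must end, because $k_0$ cannot become negative. At its end $2k_0=L^2/w+w/r^2=\tilde O(\delta^{3/2})$, so $r\simeq r_*=\psi'(0)/|\xi|$. While $w>\delta^{1/2}$,

$$
\Delta(t+r)=\int\frac{r^2L^2}{w^2}du=\tilde O(\delta^{-1/2})\ll r_* .
$$

So $u$ advances to $u_1-O(\delta^{1/2})$ at essentially fixed radius, and (G1) gives

$$
\mathcal K=\xi+\frac{\psi'(0)-\psi'(u_1)}{r_*}+\tilde O(\delta^{3/2})=\varrho|\xi|+\tilde O(\delta^{3/2}).
$$

The remaining range of $u$ changes $\mathcal K$ by only $O(\delta^{3/2})$. In both cases the final direction is within $\tilde O(\delta)$ of $\mathbf e_z$. Reflection in $z$ gives the positron, which completes the derivation of (13).

## References

[1] F. Sauter, Z. Phys. **69**, 742 (1931); J. Schwinger, Phys. Rev. **82**, 664 (1951).

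[2] I. Gonoskov, A. Aiello, S. Heugel and G. Leuchs, Phys. Rev. A **86**, 053836 (2012); A. Gonoskov et al., Phys. Rev. Lett. **111**, 060404 (2013).

[3] A. I. Nikishov, Sov. Phys. JETP **30**, 660 (1970).

[4] I. K. Affleck, O. Alvarez and N. S. Manton, Nucl. Phys. B **197**, 509 (1982); G. V. Dunne and C. Schubert, Phys. Rev. D **72**, 105004 (2005); C. Schneider, G. Torgrimsson and R. Schützhold, Phys. Rev. D **98**, 085009 (2018).

[5] G. Degli Esposti and G. Torgrimsson, Phys. Rev. D **109**, 016013 (2024), arXiv:2308.01659.

[6] G. Degli Esposti and G. Torgrimsson, Phys. Rev. D **112**, 016026 (2025), arXiv:2412.19709.

[7] G. Torgrimsson, Phys. Rev. D **112**, 116011 (2025), arXiv:2509.17770. See also "Scattered wave functions for nonperturbative pair production in multidimensional backgrounds, on the light front, beyond plane waves," arXiv:2612.45277.

[8] C. Kohlfürst, arXiv:1708.08920; I. A. Aleksandrov, G. Plunien and V. M. Shabaev, Phys. Rev. D **99**, 016020 (2019); C. Kohlfürst, N. Ahmadiniaz, J. Oertel and R. Schützhold, Phys. Rev. Lett. **129**, 241801 (2022).

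[9] C. Fermanian Kammerer, "Semi-classical analysis of a Dirac equation without adiabatic decoupling," mp_arc 03-129 (2003).

[10] J. D. Lawson, IEEE Trans. Nucl. Sci. **26**, 4217 (1979).

[11] J. H. Van Vleck, Proc. Natl. Acad. Sci. USA **14**, 178 (1928).

[12] V. Bargmann, L. Michel and V. L. Telegdi, Phys. Rev. Lett. **2**, 435 (1959).

[13] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
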